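\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Regularity of optimal profiles in planar Stokes flows]{Partial regularity of optimal profiles in planar Stokes flows with Navier boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

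\begin{abstract}
We study planar obstacles of minimal drag in a Stokes flow with Navier boundary conditions, with penalized perimeter and with penalized or prescribed volume. Such obstacles exist in a relaxed sense and may contain one-dimensional parts. We prove that, outside a closed set of zero length, their boundary inside the channel consists locally of one $C^{1,\alpha}$ arc, or of two ordered $C^{1,\alpha}$ arcs which may touch, and that the velocity is H\"older continuous up to it from each side. On a relatively open dense subset, the boundary and the flow are real analytic. No geometric or topological restriction is imposed on the obstacle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a viscous incompressible fluid flow steadily through a bounded channel $\Om\subset\R^2$, with a given velocity $V$ on the walls, and let it slide with friction along an obstacle $E$ ({\it Navier boundary conditions}). In the Stokes regime, and for constant $V$, the drag on $E$ is proportional to
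\[
Drag(E)=\min\left\{2\mu\int_{\Om\setminus E}|e(u)|^2\,dx+\beta\int_{\partial E}|u|^2\,d\Ha^1\right\}.
\]
Here $e(u)$ is the symmetrized gradient, and the minimum is taken over the divergence free fields which are tangent to $\partial E$ and equal to $V$ on $\partial\Om$. Bucur, Chambolle, Giacomini and Nahon \cite{BCGN} considered the problem
\[
\min_E\left\{Drag(E)+c\,\Ha^1(\partial E)+f(|E|)\right\}
\]
with no restriction on the shape of $E$. Since parts of an obstacle can collapse onto curves, they let $E$ be a set of finite perimeter and $u$ a special function of bounded deformation, whose jump set $J_u$ is part of the obstacle. They proved that the relaxed problem has a solution in every dimension. In the plane, and for Lipschitz $f$, they also proved that $\partial^*E\cup J_u$ differs from its closure $K$ in $\Om$ by a set of zero length.

At this stage the optimal profile $K$ is only a closed rectifiable set. Its thin parts could be totally disconnected, small components could accumulate everywhere on it, and the Navier condition has no pointwise meaning. The aim of this paper is to show that $K$ is made of regular curves.

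\vskip10pt
Under the no-slip condition, the search for optimal profiles goes back to Pironneau \cite{Pi} and leads to free boundary problems of Bernoulli type; see \cite{LN,DHN} for recent progress. Under the Navier condition, the closest regularity results concern free discontinuity problems. For the Mumford--Shah functional we refer to \cite{AFP}. For the scalar problem with Robin conditions, Kriventsov \cite{Kr} proved that a flat free boundary is the union of two ordered $C^{1,\alpha}$ graphs (see also \cite{CK}). For the Griffith energy, partial regularity was obtained under topological assumptions in \cite{BIL,LL}, and without them in the plane by Friedrich, Labourie and Stinson \cite{FLS1,FLS2}; connected planar cracks are completely described in \cite{LLN}. In all these problems one can cut, close or displace the discontinuity set without regard to the values of the function. Here this is forbidden, because $K$ has to follow the streamlines.

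\vskip10pt
Our first result (Theorem \ref{main1}) states that, outside a closed set of zero length, $K$ is locally one $C^{1,\alpha}$ graph or the union of two ordered ones. Three difficulties have to be overcome.
\begin{itemize}
\item[(a)] The friction term is of the same order as the length, and the traces of $u$ are not known to be bounded or continuous.
\item[(b)] Fluid may leak through small gaps in a thin part of the obstacle. The stream function then takes different values on the two ends of an almost flat piece of $K$, and {\it no} local competitor can replace this piece by an unbroken curve.
\item[(c)] Bending $K$ forces the flow to bend. Where the fluid moves, this costs much more than the change in length, so that $K$ cannot be treated as an almost minimal curve. Where the fluid is at rest, the length dominates. Both situations can occur on the two faces of the same thin part.
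\end{itemize}
For point (a) we calibrate the whole surface energy by means of a conservative function of the velocity, relying on a chain rule of Friedrich, Perugini and Solombrino \cite{FPS}.

For point (b) we use a competitor which is not local: the leaking fluid is sent through another gap, at a fixed distance. This is affordable only if the leak is very small, and we prove two estimates to this effect. The first applies when the obstacle has zero thickness on most of the piece considered, and it yields a rate of decay for the excess at almost every point. The second applies once this rate has been reached, and it propagates the decay to all nearby points.

For point (c) we compare the minimizer with its own averages in the tangential direction. Averaging preserves the order of the two faces, and it gives one more derivative for the linearized configuration, with the same estimate in all regimes.

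\vskip10pt
Our second result (Theorem \ref{main2}) shows that $K$ and $u$ are real analytic on a relatively open dense part of $K$, where the Navier condition holds in the classical sense. The proof uses the hodograph method of \cite{KNS}.

Our third result (Theorem \ref{main3}) extends these statements, and the essential closedness proved in \cite{BCGN}, to obstacles of {\it prescribed} volume. As in \cite{AAC,EF}, we show that the constraint can be replaced by a Lipschitz penalization. The usual deformations which adjust the volume are not available, since the vorticity is not known to be square integrable. We use instead deformations which are conformal on $K$.

The results are planar and interior. We do not address the case $d\ge3$, nor the Hausdorff dimension of the singular set.

\vskip10pt
Section \ref{sec:prel} contains the notation and the chain rule. In Section \ref{sec:main} we recall the relaxed problem and state the theorems. Section \ref{sec:tech} describes configurations with small excess, and Section \ref{sec:decay} contains the decay estimate. The three theorems are proved in Sections \ref{sec:proof1}, \ref{sec:proof2} and \ref{sec:proof3}.

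\section{Notations and Preliminaries}\label{sec:prel}

\subsection{Basic notation}
We write $B_r(x)$ for open discs, $B_r=B_r(0)$, and $\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi)$. For sets of finite perimeter and functions of bounded deformation we refer to \cite{AFP,ACDM,Te}.

Korn's inequality, the trace inequality and the $H^2$ extension theorem hold with uniform constants in the part of a rectangle lying above a graph, provided that the graph has bounded Lipschitz constant and stays away from the top side (see \cite{Ni} for Korn's inequality). A solution $u$ of the Stokes equations has locally a biharmonic stream function. Since the second derivatives of $u$ are combinations of first derivatives of $e(u)$, a solution in $B_\rho(x)$ satisfies
\begin{equation}\label{eq:interior}
|\nabla^2u(x)|\le C\rho^{-2}\|e(u)\|_{L^2(B_\rho(x))}.
\end{equation}

\subsection{Sides of a rectifiable set and a chain rule}
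Let $K\subset\Om$ be relatively closed and rectifiable, with $\Ha^1(K)<\infty$. A {\it side} of $K$ is a pair $(x,\nu)$, where $x\in K$ and $\nu$ is one of the two approximate unit normals at $x$. The trace of a function on $(x,\nu)$ is its approximate limit at $x$ from the half-plane into which $\nu$ points.

A union $W$ of components of $\Om\setminus K$ has finite perimeter in $\Om$, so $1_W$ has trace $0$ or $1$ on almost every side. We denote by $\sigma_W$ the length measure on the sides where this trace is $1$. Measures on sides are also regarded as measures on $K$, each point being counted once for each of its sides.

The following is a version of the integration by parts formula of \cite[Section 5]{FPS}.

\begin{lemma}[\bf Chain rule]\label{lem:chain}
Let $u\in H^1_{loc}(\Om\setminus K;\R^2)$ satisfy $e(u)\in L^1(\Om)$ and have a trace $v$ on almost every side of $K$. If $g\in C^2(\R^2)$ has bounded first and second derivatives, then
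\begin{equation}\label{eq:chain}
\dive\big(1_W\nabla g(u)\big)=1_W\nabla^2g(u):e(u)\,dx+\nabla g(v)\cdot\nu\;\sigma_W\qquad\text{in }\Om.
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla^2g$ is symmetric, the distribution $S=\dive(1_W\nabla g(u))-1_W\nabla^2g(u):e(u)$ is supported in $K$. Given a test function $\zeta$, cover $K\cap\operatorname{spt}\zeta$ by finitely many small discs whose radii have sum at most $C\Ha^1(K\cap\operatorname{spt}\zeta)+o(1)$. Multiplying $\zeta$ by a cut-off function of these discs and letting the radii tend to zero, we get $|S(\zeta)|\le C\|\zeta\|_\infty\Ha^1(K\cap\operatorname{spt}\zeta)$. Thus $S$ is a measure with bounded density with respect to $\Ha^1\lfloor K$. At almost every point of $K$, the blow-up of $1_W\nabla g(u)$ is constant on each side of the tangent line, and this identifies the density.
\end{proof}

The field in \eqref{eq:chain} is bounded and its divergence has no atoms. Hence, if $u$ is smooth outside $K$, the Gauss--Green formula holds for it on every polygon compactly contained in $\Om$ whose boundary meets $K$ in finitely many points.

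\section{The relaxed problem and statements of the main results}\label{sec:main}

Let $\Om\subset\R^2$ be open and bounded with Lipschitz boundary, let $\Om'$ be a bounded open set with $\Om\Subset\Om'$, and let $V\in C^1(\R^2;\R^2)$ be divergence free. By scaling we set the physical constants equal to one.

\begin{definition}[\bf Admissible configurations, \cite{BCGN}]
A pair $(E,u)$ is admissible if $E\subseteq\Om$ has finite perimeter and $u\in SBD(\Om')\cap L^2(\Om';\R^2)$ satisfies $\dive u=0$ in $\Om'$, $u=0$ a.e. in $E$, $u=V$ a.e. in $\Om'\setminus\Om$, and $u^\pm\cdot\nu=0$ on $\partial^*E\cup J_u$.
\end{definition}

We study the minimizers, among admissible pairs, of $\J(E,u)=\J_0(E,u)+f(|E|)$, where
\[
\J_0(E,u)=\int_{\Om'}|e(u)|^2\,dx+\int_{\partial^*E}\big(1+|u^+|^2\big)\,d\Ha^1+\int_{J_u\setminus\partial^*E}\big(2+|u^+|^2+|u^-|^2\big)\,d\Ha^1
\]
and $u^+$ is the outer trace on $\partial^*E$. We set
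\[
J=\Om\cap(\partial^*E\cup J_u),\qquad K=\Om\cap\overline J .
\]
We use the following results of \cite{BCGN} (Theorems 4.8, 4.10 and 5.1, Proposition 7.10 and Section 7.3, in the numbering of the arXiv version).

\begin{theorem}[\bf Existence and density bound, \cite{BCGN}]\label{thm:known}
If $f:[0,|\Om|]\to[0,+\infty]$ is lower semicontinuous and not identically $+\infty$, then $\J$ has a minimizer. The norm $\|u\|_{L^4(\Om)}$ is bounded in terms of $\J_0(E,u)$, $\Om$ and $V$.

If $f$ is $\Lambda$-Lipschitz, $\Lambda\ge1$, and $(E,u)$ is a minimizer, then $\Ha^1(K\setminus J)=0$, the set $K$ is the support of $\Ha^1\lfloor J$ in $\Om$, and $u$ is smooth in $\Om\setminus K$. Moreover, for a universal $\theta_0>0$,
\begin{equation}\label{eq:density}
\int_{B_r(y)}|e(u)|^2\,dx+\Ha^1(K\cap B_r(y))\ge\theta_0r\qquad\text{if } y\in K,\ r\le\theta_0/\Lambda,\ B_r(y)\Subset\Om.
\end{equation}
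\end{theorem}

The dependence on $\Lambda$ in \eqref{eq:density} comes from scaling. Indeed $(J,u)$ is a $(4\Lambda,1)$ quasi minimizer in the sense of \cite[Definition 7.4]{BCGN}, so that $(\Lambda J,\sqrt\Lambda\,u(\cdot/\Lambda))$ is a $(4,1)$ quasi minimizer.

For Lipschitz $f$ we can therefore take $E$ to be a union of components of $\Om\setminus K$. The remaining components form the {\it fluid region} $F$, in which $u$ solves the Stokes equations. We write $\sigma=\sigma_F$ and denote by $v$ the trace of $u$. Then $v\cdot\nu=0$ holds $\sigma$-a.e., and the surface energy inside $\Om$ equals $\int(1+|v|^2)\,d\sigma$.

From now on we fix an exponent $\alpha\in(\frac14,\frac12)$.

\begin{definition}[\bf Regular points]\label{def:reg}
A point of $K$ is regular if, in suitable orthonormal coordinates centred at that point, one of the following holds in a rectangle around it.
\begin{itemize}
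\item[(a)] $K$ is the graph of a function $h^+\in C^{1,\alpha}$, and $E=\{x_2<h^+(x_1)\}$.
\item[(b)] $K$ is the union of the graphs of two functions $h^-\le h^+$ of class $C^{1,\alpha}$ with $h^\pm(0)=0$, $E=\{h^-(x_1)<x_2<h^+(x_1)\}$, and the two traces of $u$ at the origin are different.
\end{itemize}
In both cases we also require $|\nabla u|\le C\dist(\cdot,K)^{\alpha-\frac12}$. In particular $u$ is of class $C^{0,\alpha+\frac12}$ up to the boundary above the graph of $h^+$ and below the graph of $h^-$. A point as in (b) is a splitting point if $h^+$ and $h^-$ do not coincide in any neighbourhood of $0$.
\end{definition}

\begin{theorem}[\bf Partial regularity]\label{main1}
Let $f$ be Lipschitz and let $(E,u)$ minimize $\J$. Then there is a relatively closed set $\Sigma\subset K$ with $\Ha^1(\Sigma)=0$ such that every point of $K\setminus\Sigma$ is regular.
\end{theorem}

\begin{theorem}[\bf Analyticity]\label{main2}
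Under the same assumptions, there is a relatively open dense subset of $K$ near each point of which $K$ is a real analytic arc, $u$ is real analytic up to $K$ from each fluid side, and $(e(u)\nu)_{\rm tan}=u$ on each fluid side. This subset contains every regular point which is not a splitting point and at which no fluid trace of $u$ vanishes.
\end{theorem}

\begin{theorem}[\bf Prescribed volume]\label{main3}
Let $\Om$ be connected and $0<m_0<|\Om|$. For $\Lambda$ large, the minimizers of $\J_0$ under the constraint $|E|=m_0$ are exactly the minimizers of $\J_0+\Lambda\big||E|-m_0\big|$. In particular they satisfy $\Ha^1(K\setminus J)=0$ and the conclusions of Theorems \ref{main1} and \ref{main2}.
\end{theorem}

\section{Some technical results on flat configurations}\label{sec:tech}

In Sections \ref{sec:tech}--\ref{sec:proof2}, $f$ is Lipschitz and $(E,u)$ is a minimizer. To {\it rescale by $(y,r)$} means to compose with $x\mapsto y+rx$, without changing the size of the velocity. Lengths are then divided by $r$, while $\int|e(u)|^2\,dx$ is unchanged.

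\subsection{Profiles and excess}
We take as origin a point of $J$ at which the normal and the traces exist and are orthogonal, and we let $e_2$ be the normal. If $0\in\partial^*E$, we let $e_2$ point out of $E$ and set $\mathcal S=\{+\}$. Otherwise we set $\mathcal S=\{+,-\}$ and say that the origin is {\it two-sided}. For $i\in\mathcal S$ let $U_0^i$ be the trace of $u$ on the side $(0,ie_2)$. We set $c_0=\frac14|U_0^+-U_0^-|>0$ in the two-sided case, and $c_0=1$ otherwise.

A {\it profile} is a family $P=(U^i,N^i)_{i\in\mathcal S}$ with $|N^i|=1$ and $U^i\cdot N^i=0$. We let $P_0=(U_0^i,ie_2)_{i\in\mathcal S}$ and only consider profiles with $|P-P_0|\le\frac14\min\{1,c_0\}$. We set
\[
\Theta_P(v,\nu)=\min_{i\in\mathcal S}\big(|v-U^i|^2+|\nu-N^i|^2\big),\qquad \mu_P=|e(u)|^2\,dx+\Theta_P(v,\nu)\,\sigma,
\]
and we define the {\it excess}
\[
\Ex(y,r,P)=\frac1r\,\mu_P\big(\overline B_{100r}(y)\big)+\frac1{r^3}\int_{F\cap B_{100r}(y)\cap\{\dist(\cdot,K)>r/2\}}\min_{i\in\mathcal S}|u-U^i|^2\,dx .
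\]

\begin{lemma}[\bf Generic points]\label{lem:generic}
For $\Ha^1$-a.e. choice of the origin in $J$, the following holds as $r\to0$. The sets $K/r$ converge locally in the Hausdorff sense to $\{x_2=0\}$. For $i\in\mathcal S$ and $\kappa>0$, the cone $\{ix_2>\kappa|x|\}$ lies in $F$ near the origin, and $|u-U_0^i|=o(|x|^{1/2})$ there. Finally $\Ex(0,r,P_0)\to0$ and, in the two-sided case, $\Ha^1(\partial^*E\cap B_r)=o(r)$.
\end{lemma}

\begin{proof}
By differentiation of measures, at almost every point $J$ has an approximate tangent line and $\mu_{P_0}(B_r)=o(r)$. At almost every two-sided point, $E$ has density zero and $\Ha^1(\partial^*E\cap B_r)=o(r)$. The Hausdorff convergence then follows from \eqref{eq:density}, and so the cones lie in $F$. There \eqref{eq:interior} gives $|\nabla^2u|=o(|x|^{-3/2})$. Integrating twice we get $|\nabla u|=o(|x|^{-1/2})$ and $|u-U_0^i|=o(|x|^{1/2})$, which controls the second term of the excess.
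\end{proof}

We fix such an origin until the end of Section \ref{sec:proof1}. Constants may depend on it.

\subsection{A calibration for the surface energy}

\begin{lemma}\label{lem:calib}
For every profile $P$ there is $g_P\in C^2_c(\R^2)$, with $\|g_P\|_{C^2}\le C$, such that
\[
1+|v|^2=\nabla g_P(v)\cdot\nu+\widetilde\Theta_P(v,\nu)\qquad\text{whenever }|\nu|=1,\ v\cdot\nu=0,
\]
where $C^{-1}\Theta_P\le\widetilde\Theta_P\le C\Theta_P$ and, for $v$ in a bounded set and $i\in\mathcal S$,
\begin{equation}\label{eq:deficit}
\widetilde\Theta_P(v,\nu)=\tfrac12(1+|U^i|^2)\,|\nu-N^i|^2+O(|v-U^i|).
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
\Gamma(v)=\sum_{i\in\mathcal S}(v-U^i)\cdot N^i\,\Big(1-\frac{|v-U^i|^2}{c_0^2}\Big)_+^3,\qquad g_P(v)=(1+|v|^2)\,\Gamma(v).
\]
Since $v\cdot\nu=0$, the identity holds with
\[
\widetilde\Theta_P=(1+|v|^2)(1-\nabla\Gamma(v)\cdot\nu)=\tfrac12(1+|v|^2)\big(1-|\nabla\Gamma(v)|^2+|\nu-\nabla\Gamma(v)|^2\big).
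\]
The terms of $\Gamma$ have disjoint supports. If $t=|v-U^i|^2/c_0^2\le1$, then $|\nabla\Gamma-N^i|\le Ct$, and in polar coordinates around $U^i$ we find
\[
|\nabla\Gamma|\le\max\{(1-t)^3,\ (1-t)^2|1-7t|\}\le1-t/3 .
\]
Outside these discs $\widetilde\Theta_P=1+|v|^2$. All the assertions follow.
\end{proof}

\subsection{Small excess implies a layered structure}
We say that a point $x$ has {\it type} $i\in\mathcal S$ if $x\in F$ and $|u(x)-U_0^i|<c_0$, and {\it type} $0$ if $x\in E$. Two heights $-\infty\le c^-\le c^+\le+\infty$ {\it prescribe} the type $+$ on $\{x_2>c^+\}$, the type $0$ on $\{c^-<x_2<c^+\}$, and the type $-$ on $\{x_2<c^-\}$. If $\mathcal S=\{+\}$, we always take $c^-=-\infty$.

\begin{definition}[\bf Layered sets]
A set $A$ is layered at heights $c^\pm$ with tolerance $t$ if every $x\in A$ with $|x_2-c^+|>t$ and $|x_2-c^-|>t$ has the prescribed type, and every $x\in A$ with $x_2\in\{c^+,c^-\}$ satisfies $\dist(x,K)\le t$. A disc of radius $\rho$ is called layered if it is layered at some heights with tolerance $\rho/1000$.
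\end{definition}

\begin{lemma}\label{lem:layer}
Let $y_n\in K$, $y_n\to0$, $r_n\to0$, $P_n\to P_0$ and $\mu_{P_n}(B_{r_n}(y_n))=o(r_n)$. Rescale by $(y_n,r_n)$. Up to a subsequence, there are heights $c^-\le c^+$, one of which is $0$, such that every compact subset of $B_1$ is layered at these heights with tolerance $o(1)$. Moreover the measures $\sigma_n$ converge in $B_1$ to the sum of the length measures on $\{x_2=c^+\}$ and $\{x_2=c^-\}$.
\end{lemma}

\begin{proof}
After rescaling, $\int_{B_1}|e(u_n)|^2\,dx=o(r_n)$ and $\int_{B_1}\Theta_{P_n}d\sigma_n\to0$. Testing \eqref{eq:chain} for $g_{P_n}$ with a cut-off function, we see that $(1+|v_n|^2)\sigma_n$ is locally bounded in $B_1$. Split $\sigma_n=\sum_i\sigma_n^i$ according to the index which realizes the minimum in $\Theta_{P_n}$, and let $\sigma^i$ be a weak limit of $\sigma^i_n$. By \eqref{eq:density}, every limit point of the sets $K_n$ in $B_1$, and in particular the origin, lies in the support of $\sum_i\sigma^i$.

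By compactness in $BV$ and in $BD$, we may assume that $1_{F_n}\to1_{F_\infty}$ and that $u_n-R_n$ converges a.e., for suitable infinitesimal rigid motions $R_n$. Let $|\xi|=1$ and $\chi\in C^1_c(\R)$. Formula \eqref{eq:chain} with $\nabla g(w)=\chi(w\cdot\xi)\xi$ gives
\begin{equation}\label{eq:slice}
\partial_\xi\big[1_{F_n}\chi(u_n\cdot\xi)\big]\ \longrightarrow\ \xi_2\sum_{i\in\mathcal S}i\,\chi(U_0^i\cdot\xi)\,\sigma^i
\end{equation}
in distributions. If $(R_n)$ were unbounded, then along a subsequence $|u_n\cdot\xi|\to\infty$ a.e. for all but at most two $\xi$, and \eqref{eq:slice} would force all the $\sigma^i$ to vanish. So we may assume that $u_n\to u_\infty$ a.e.

Let $A^i=F_\infty\cap\{u_\infty=U_0^i\}$. For all but countably many $\xi$, the set $F_\infty\cap\{u_\infty\cdot\xi=U_0^i\cdot\xi\}$ coincides a.e. with $A^i$, and the numbers $U_0^i\cdot\xi$ are distinct. Letting $\chi$ tend to the characteristic function of $\{U_0^i\cdot\xi\}$, we obtain $\partial_\xi1_{A^i}=i\xi_2\sigma^i$. Hence $D1_{A^i}=ie_2\,\sigma^i$.

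It follows that $A^+=B_1\cap\{x_2>c^+\}$ and $A^-=B_1\cap\{x_2<c^-\}$, with an infinite height if the set is empty, and that $\sigma^i$ is the length measure on $\{x_2=c^i\}$. The two sets are disjoint, so $c^-\le c^+$. Since $D1_{F_n}=\nu\sigma_n$, the function $1_{F_\infty}-\sum_i1_{A^i}$ is constant. It vanishes on the non-negligible set $\bigcup_iA^i$, so $F_\infty=\bigcup_iA^i$. Finally, a compact set disjoint from the two lines eventually avoids $K_n$, and $u_n$ converges uniformly on it because it is biharmonic.
\end{proof}

Arguing by contradiction, we deduce that there is $\delta>0$ with the following property:
\begin{equation}\label{eq:delta}
y\in K,\quad \max\{|y|,\rho,|P-P_0|\}\le\delta,\quad \mu_P(B_{2\rho}(y))\le\delta\rho\quad\Longrightarrow\quad B_\rho(y)\text{ is layered}.
\end{equation}
We fix $r_*\le\delta$ such that $B_{3r_*}\Subset\Om$ and $\mu_{P_0}(B_{3\rho})\le\delta\rho$ for $\rho\le r_*$. Then
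\begin{equation}\label{eq:rstar}
B_\rho(y)\text{ is layered whenever }y\in K\text{ and }|y|\le\rho\le r_*.
\end{equation}

\subsection{Cones which avoid the boundary of the obstacle}

\begin{lemma}\label{lem:cones}
Consider a rescaled configuration for which $Q=(-4,4)\times(-M,M)$, $M\ge1$, is layered with tolerance $10^{-4}$ at heights $c^\pm$, each of them infinite or in $[1-M,M-1]$. Let $|s|\le3$, and assume that $B_\rho(y)$ is layered whenever $y\in K\cap Q$ and $|y_1-s|\le\rho\le1$.

Then there are heights $h^-(s)\le h^+(s)$ such that every $x\in Q$ with
\[
|x_2-h^+(s)|>|x_1-s|\quad\text{and}\quad|x_2-h^-(s)|>|x_1-s|
\]
has the type which they prescribe. If $c^i$ is infinite, then $h^i(s)=c^i$. Otherwise $|h^i(s)-c^i|\le\frac1{100}$ and $(s,h^i(s))\in K$.
\end{lemma}

\begin{proof}
For $\rho=2^{-j}/100$ we construct heights $c^\pm_\rho$ at which $Q\cap\{|x_1-s|<\rho\}$ is layered with tolerance $\rho/20$. We start from $c^\pm$, and infinite heights are never changed.

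Suppose that $c_\rho^+$ is finite. Choose $y\in K$ within $\rho/20$ of $(s,c^+_\rho)$. The disc $B_{10\rho}(y)$ is layered at some heights $\hat c^\pm$ with tolerance $\rho/100$. Consider, on the line $\{x_1=s\}$, the lower end of the uppermost interval of points of type $+$. In a set layered with tolerance $t$, it lies between $3t$ below and $t$ above the upper height. Comparing the two descriptions gives $|\hat c^+-c_\rho^+|\le\rho/6$. The lower heights are treated symmetrically.

If $c_\rho^+-c_\rho^-\le4\rho$, we take $c^\pm_{\rho/2}=\hat c^\pm$ from this single disc. Otherwise we use one disc for each finite height. In that case the disc around $(s,c_\rho^+)$ has $\hat c^-<c_\rho^+-3\rho$, because the points $(s,t)$ with $\rho/10<c^+_\rho-t<7\rho/2$ have type $0$; the same holds symmetrically for the other disc. In both cases, the discs give the required types within distance $2\rho$ of the old heights, and the previous step gives them elsewhere.

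The finite heights converge to limits $h^i(s)$, with $|c_\rho^i-h^i(s)|\le\rho/3$ and $(s,h^i(s))\in K$. If $\rho/2\le|x_1-s|<\rho$ and $|x_2-h^i(s)|>|x_1-s|$, then $|x_2-c_\rho^i|>\rho/6$, so $x$ has the prescribed type. The cases $x_1=s$ and $|x_1-s|\ge\frac1{100}$ follow in the same way, from small $\rho$ and from the assumption on $Q$ respectively.
\end{proof}

The points $(s,h^i(s))$ belong to $K$, while the open cones above $(s,h^+(s))$ and below $(s,h^-(s))$ do not meet $K$ in $Q$. Hence each finite $h^i$ is $1$-Lipschitz on the set of those $s$ to which the lemma applies.

\section{The decay estimate}\label{sec:decay}

We set $\gamma=2\alpha\in(\frac12,1)$.

\begin{proposition}[\bf Decay of the excess]\label{prop:decay}
There exist $\tau\in(0,1)$ with $\tau^{1-\gamma}\le\frac14$, and $C_*,\eps_*>0$, with the following property. Let $y\in K$, $r,\eps>0$ and a profile $P$ satisfy
\begin{equation}\label{eq:H1}
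\max\{|y|,\ |P-P_0|,\ \eps,\ r/\eps\}\le\eps_*,\qquad \Ex(y,r,P)\le\eps .
\end{equation}
If the origin is two-sided, assume also that
\begin{equation}\label{eq:H2}
B_\rho(y)\text{ is layered for }r\le\rho\le r_*,\qquad \int_r^{r_*}\|e(u)\|_{L^2(B_\rho(y))}\frac{d\rho}{\rho^2}\le\frac1\tau\sqrt{\frac\eps r},
\end{equation}
and that
\begin{equation}\label{eq:H3}
\Ha^1(\partial^*E\cap B_{100r}(y))\le\eps_*r\qquad\text{or}\qquad\eps^3\le\eps_*r .
\end{equation}
Then there is a profile $P'$ with $|P'-P|\le C_*\sqrt\eps$ and $\Ex(y,\tau r,P')\le\tau^\gamma\eps$.
\end{proposition}

\begin{proof}
The constants $\tau\le10^{-3}$ and $C_*$ are chosen in Step 7. Assume that the statement fails for $\eps_*=1/n$, with data $y_n,r_n,\eps_n,P_n$. We rescale by $(y_n,r_n)$, omit the index $n$, and pass to subsequences freely. The symbol $o(\cdot)$ refers to $n\to\infty$. Constants denoted by $C$ depend neither on $\tau$ nor on the sequence.

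Let $\lambda=\sqrt{\eps r}$, so that $r=o(\eps)$ and $\lambda=o(\eps)$. We have
\begin{equation}\label{eq:small}
\int_{B_{100}}|e(u)|^2\le\lambda^2,\qquad\int_{B_{100}}\Theta_P\,d\sigma\le\eps,\qquad\int_{F\cap B_{100}\cap\{\dist(\cdot,K)>\frac12\}}\min_i|u-U^i|^2\le\lambda^2 .
\end{equation}
In $B_{100}$ we write $u=\nabla^\perp\psi$. The function $\psi$ is continuous, since $u\in L^4$.

\vskip10pt\noindent{\bf Step 1: Lipschitz approximation.}
Let $c^\pm$ be the heights given by Lemma \ref{lem:layer} in $B_{100}$. We call the index $i$ {\it active} if $|c^i|\le2$. Let $M=3$ if two indices are active and $M=1$ otherwise, and replace an inactive height $c^i$ by $i\infty$. Then $Q=(-4,4)\times(-M,M)$ is layered at these heights with tolerance $o(1)$. The constructions below are made for each active index. We write them for $i=+$, and we often omit the index.

Let $G$ be the set of those $s\in[-3,3]$ such that
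\[
\big(r^{-1}|e(u)|^2dx+\Theta_P\,\sigma\big)\big(B_{100}\cap\{x_1\in I\}\big)\le\tfrac\delta4|I|\qquad\text{for every open interval }I\ni s.
\]
It is closed, and $|[-3,3]\setminus G|\le C\eps$ by the maximal inequality. By \eqref{eq:delta}, Lemma \ref{lem:cones} applies to every $s\in G$. We set $p^i(s)=(s,h^i(s))$ and
\[
H^+(t)=\min_{s\in G}\big(h^+(s)+2|t-s|\big),\qquad D^+=\{|x_1|<3,\ H^+(x_1)<x_2<M\},
\]
and we define $H^-$ and $D^-$ symmetrically. The function $H^i$ is $2$-Lipschitz, equals $h^i$ on $G$, and tends to $c^i$ uniformly. All the points of $D^i$ have type $i$.

Write $N^i=i(-b^i,1)/\sqrt{1+(b^i)^2}$ and $U^i=a^i(1,b^i)$, where $b^i\to0$. For a.e. $s\in G$, the point $p^i(s)$ together with the inner normal of $D^i$ is a side of $F$, on which $v$ is the trace of $u|_{D^i}$. On such a side $\Theta_P\ge C^{-1}|H'-b|^2$. Using \eqref{eq:small} and Korn's inequality, we get
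\begin{equation}\label{eq:korn}
\int_{-3}^3|H'-b|^2\,dt\le C\eps,\qquad\|u-U^i\|_{H^1(D^i)}\le C\lambda .
\end{equation}

For $s\in G$ let $m(s)=\psi(p^i(s))$. This does not depend on the active index $i$, because the open segment between $p^-(s)$ and $p^+(s)$ lies in $E$. By non-penetration,
\begin{equation}\label{eq:noflux}
\text{the Lipschitz function }t\mapsto\psi(t,H(t))\text{ has zero derivative a.e. on }G.
\end{equation}
The variation of $m$ is thus the flux which leaks through the gaps of $G$.

We distinguish three cases.
\begin{itemize}
\item[(I)] $c^-<c^+$.
\item[(II)] $c^-=c^+=0$ and $\Ha^1(\partial^*E\cap B_{100})=o(1)$.
\item[(III)] $c^-=c^+=0$ and $\eps^3=o(r)$.
\end{itemize}
By \eqref{eq:H3}, one of them occurs. In cases (I) and (III) let $T=G\cap[-2,2]$. In case (II) let $T=\{s\in G\cap[-2,2]:h^+(s)=h^-(s)\}$. If $h^+(s)>h^-(s)$, then $p^+(s)$ lies in the essential boundary of $E$. Therefore in all cases
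\[
\omega:=|[-2,2]\setminus T|=o(1),
\]
and $\omega\le C\eps$ in case (III). From now on $h^i$ denotes the function which equals $H^i$ on $T$ and is affine on each gap of $T$. We still have $h^-\le h^+$.

\vskip10pt\noindent{\bf Step 2: Choice of the end points.}
For an affine function $\ell^i$ of slope $b^i$, we define $\phi^i$, $k^i$ and $z^i$ by
\begin{equation}\label{eq:normal}
\psi=a\,(x_2-\ell(x_1))+\lambda\phi\ \text{ in }D,\qquad h=\ell+\sqrt\eps\,k,\qquad z=-\frac a\lambda(h-\ell).
\end{equation}
By \eqref{eq:korn}, $\|k'\|_{L^2}\le C$, and $\phi$ extends to $Q$ with $\|\nabla\phi\|_{H^1(Q)}\le C$. The maximal inequality provides $s_1\in T\cap(-\frac54,-1)$ and $s_2\in T\cap(1,\frac54)$ such that, for every interval $I\subset[\min T,\max T]$ containing $s_j$ and every active index,
\begin{equation}\label{eq:ends}
\int_{Q\cap\{x_1\in I\}}|\nabla^2\phi|^2\,dx+\int_I|k'|^2\,dt\le C|I|,\qquad|I\setminus T|\le C\omega|I| .
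\end{equation}
We may also require that at the points $p_j^i=p^i(s_j)$ the traces of $u$ exist and are tangent to $K$.

We fix the additive constants by $m(s_1)=0$ and $\ell(s_1)=h(s_1)$. Then $\|\phi\|_{H^2(Q)}+\|k\|_{H^1}\le C$. Hence $s_j\to\bar s_j$, and $\phi\to\bar\phi$ and $k\to\bar k$ weakly and uniformly, in $Q$ and in $(-\frac32,\frac32)$ respectively. Summing \eqref{eq:ends} over dyadic scales, we find affine functions $L_j$ with bounded coefficients such that
\begin{equation}\label{eq:jet}
|\phi(x)-L_j(x)|\le C|x-p_j|^{3/2},\qquad|k(t)-k(s_j)|\le C|t-s_j| .
\end{equation}

\vskip10pt\noindent{\bf Step 3: The leak is negligible.}
We claim that
\begin{equation}\label{eq:leak}
\sup_T|m|=o(\lambda),\qquad|m(t)-m(s_j)|\le C\lambda|t-s_j|^{5/4}\quad\text{for }t\in T .
\end{equation}

In case (I), $E$ contains a horizontal strip across $Q$, and so $m=0$.

In case (II), let $\Psi^i=a^i(x_2-\ell^i)+\lambda\phi^i$ in the whole of $Q$. By \eqref{eq:jet}, both functions are differentiable at $p_j=p^+_j=p_j^-$. Their gradients there are parallel, because the traces are tangent to $K$. The numbers $w^i=\partial_2\Psi^i(p_j)$ are bounded and satisfy $|w^+-w^-|\ge c_0$. Thus
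\[
\Xi=\frac{w^+\Psi^--w^-\Psi^+}{w^+-w^-}
\]
satisfies $\nabla\Xi(p_j)=0$. Consequently $|\Xi(x)-\Xi(p_j)|\le C\lambda|x-p_j|^{3/2}$ and $\|\nabla\Xi\|_{H^1(Q)}\le C\lambda$. Since $\Xi(t,H^+(t))=m(t)$ on $T$, the second inequality in \eqref{eq:leak} follows. The derivative of $t\mapsto\Xi(t,H^+(t))$ has $L^2$ norm at most $C\lambda$ by the trace inequality, and it vanishes a.e. on $T$ by \eqref{eq:noflux}. Hence $\sup_T|m|\le C\lambda\sqrt\omega$.

In case (III), we show that every gap $(s,s')$ of $T$, of length $l$, satisfies
\begin{equation}\label{eq:gap}
|m(s')-m(s)|\le Cr^{1/4}l^{5/4}.
\end{equation}
By \eqref{eq:noflux} we can then sum over the gaps between $s_j$ and $t$. In view of \eqref{eq:ends}, this gives $|m(t)-m(s_j)|\le Cr^{1/4}(\eps|t-s_j|)^{5/4}$. This proves \eqref{eq:leak}, because $r^{1/4}\eps^{5/4}=\lambda(\eps^3/r)^{1/4}$.

If $h^+(s)-h^-(s)>4l$, then by Lemma \ref{lem:cones} the vertical segments $(p^-(s),p^+(s))$ and $(p^-(s'),p^+(s'))$ are connected inside $E$, and $m(s')=m(s)$. Otherwise, the polygon
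\[
A=\{s<x_1<s',\ H^-(x_1)<x_2<H^+(x_1)\}
\]
has area at most $Cl^2$. By the definition of $G$,
\[
\int_A|e(u)|\,dx\le Cl\sqrt{rl},\qquad\int_A\Theta_P\,d\sigma\le Cl .
\]
Let $p$ be $p^+(s)$ or $p^+(s')$. In the cone of slope $2$ above $p$, the definition of $G$ and \eqref{eq:interior} give $|\nabla^2u|\le C\sqrt r\,|x-p|^{-3/2}$ for $|x-p|\le\frac12$. Also $|\nabla u(p+\frac12e_2)|\le C\lambda$ by \eqref{eq:korn}. So $|\nabla u|\le C\sqrt r\,|x-p|^{-1/2}$ there. Thus, on the upper boundary of $A$, we have $|u-w_0|\le C\kappa^2$ for a constant vector $w_0$, where $\kappa=(rl)^{1/4}$.

Fix $S\in C^2_c(\R)$ with $S(t)=t$ on $[-1,1]$, and $\chi\in C_c^\infty(B_{3c_0}(U_0^+))$ with $\chi=1$ on $B_{2c_0}(U^+_0)$. Let
\[
g(w)=\kappa\,S\Big(\frac{|w|^2-|w_0|^2}{2\kappa}\Big)\chi(w).
\]
Then $|\nabla^2g|\le C/\kappa$. Since $v\cdot\nu=0$, we also have $|\nabla g(v)\cdot\nu|\le C\kappa|\nabla\chi(v)|\le C\kappa\,\Theta_P$. The field $1_F\nabla g(u)$ equals $u$ on the upper boundary of $A$ and vanishes on the rest of $\partial A$. The Gauss--Green formula gives
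\[
|m(s')-m(s)|\le C\kappa^{-1}l\sqrt{rl}+C\kappa l,
\]
which is \eqref{eq:gap}. The claim is proved.

By \eqref{eq:normal}, $z(t)=\phi(t,h(t))-m(t)/\lambda$ on $T$. Both $z$ and $h$ are affine on the gaps of $T$, and by \eqref{eq:ends} the gap containing $t$ has length $o(1)|t-s_j|$. So \eqref{eq:jet} and \eqref{eq:leak} give, on $[-\frac32,\frac32]$,
\begin{equation}\label{eq:z}
z\to\bar\phi(\cdot,c)\ \text{ uniformly},\qquad\Big|z(t)-L_j(t,h(t))+\frac{m(s_j)}\lambda\Big|\le C|t-s_j|^{5/4}.
\end{equation}

\vskip10pt\noindent{\bf Step 4: Diverting the leak.}
Let $R=(s_1,s_2)\times(\frac14-M,M-\frac14)$. Its boundary meets $K$ only at the points $p_j^i$. Let $q=m(s_2)=o(\lambda)$. We construct a velocity $u^*$ such that $u^*-u$ is smooth, divergence free, compactly supported in the channel, and zero near $(K\cup E)\setminus R$, and such that
\begin{equation}\label{eq:bypass}
u^*=u-q\nabla^\perp\zeta\ \text{ in }B_{100},\qquad\int\big||e(u^*)|^2-|e(u)|^2\big|\,dx=o(\lambda^2).
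\end{equation}
Here $\zeta$ is a smooth function independent of $n$, equal to $0$ in a fixed neighbourhood of the points $p^i_1$ and to $1$ in a fixed neighbourhood of the points $p_2^i$.

If $q=0$ we take $u^*=u$. Assume that $q\ne0$, so that $c^\pm=0$, and return for the moment to the original variables. For $\rho=r$, the points $y\pm te_2$ with $\rho/16\le t\le\rho/8$ have type $\pm$. Whenever this holds and $B_\rho(y)$ is layered, all the points of $B_\rho(y)$ with $\pm(x_2-y_2)\ge\rho/8$ have type $\pm$. In particular the same property holds for $2\rho$. By \eqref{eq:H2} and induction, the truncated cones
\[
C^\pm=\big\{\pm(x_2-y_2)>|x_1-y_1|,\ r/4<|x-y|<r_*/2\big\}
\]
lie in $F$. Let $W^\pm$ be the components of $F$ which contain them. They contain the points $\pm\frac13r_*e_2$, so they do not depend on $n$.

We claim that $W^+=W^-$. Otherwise, apply the Gauss--Green formula in $R$ to $1_{W^+}\nabla g(u)$, where $\nabla g(w)=\chi(|w|/\kappa)w$, with $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$ and $\kappa$ large. The surface term in \eqref{eq:chain} vanishes, and the flux through $\partial R$ is, in the rescaled variables, $\pm q$. Hence $|q|\le C\int_{R\cap\{|u|>\kappa\}}|e(u)|\,dx$. Letting $\kappa\to\infty$ gives $q=0$, a contradiction.

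Consider rescaled copies of a fixed smooth probability density, supported in the discs of centre $y\pm2^jre_2$ and radius $2^jr/10$, for $j\ge0$ and $2^jr\le r_*/8$. Add two fixed densities supported near $\pm\frac13r_*e_2$, and order all of them by height. The difference of two consecutive densities is the divergence of a smooth field supported in the convex hull of their supports. Except for the first and the last pair, we take for these fields rescaled copies of fixed ones; for those two pairs we take fields with bounded derivatives. We close the cycle by a fixed field in $C^\infty_c(W^+;\R^2)$ whose divergence is the difference of the two extreme densities. It exists because $W^+=W^-$ is connected.

The sum $Z$ of all these fields is divergence free. Its support meets $K\cup E$ only in $B_{r/2}(y)$, where it carries a unit flux across the obstacle. With the right orientation, $rZ(y+rx)=\nabla^\perp\zeta(x)$ in $B_{100}$, with $\zeta$ as required. The gradient of the $j$-th field has $L^2$ norm at most $C(2^jr)^{-1}$. Therefore, by \eqref{eq:H2},
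\[
\int_\Om|\nabla Z|^2\,dx\le\frac C{r^2},\qquad\int_\Om|e(u)||\nabla Z|\,dx\le C+C\int_r^{r_*}\|e(u)\|_{L^2(B_\rho(y))}\frac{d\rho}{\rho^2}\le\frac C\tau\,\frac\lambda r .
\]
For $u^*=u-qrZ$, the integral in \eqref{eq:bypass} is thus at most $C\tau^{-1}|q|\lambda+Cq^2=o(\lambda^2)$.

Back in the rescaled variables, we set $\phi^*=\phi-q\zeta/\lambda$. The stream function $\psi-q\zeta$ of $u^*$ vanishes at all the points $p_j^i$ and on $E\cap\partial R$.

\vskip10pt\noindent{\bf Step 5: The competitor.}
Fix $\eta\in(0,\frac1{20})$ and an even nonnegative mollifier $\varrho$ supported in $(-1,1)$. For $t\in(s_1,s_2)$ let
\[
d(t)=\eta(t-s_1)(s_2-t),\qquad\M w(t)=\int w\big(t+d(t)\xi\big)\varrho(\xi)\,d\xi .
\]
The operator $\M$ preserves order and affine functions, and $|(\M w)^{(l)}(t)|\le Cd(t)^{-l}\sup_{|t'-t|\le d(t)}|w(t')|$ for $l\le2$. Let $\tilde h=\M h$. Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $s_1<x_1<s_2$ and $x_2<M$ we define
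\begin{equation}\label{eq:tilde}
\tilde\phi=\vartheta\Big(\frac{x_2-\tilde h}d\Big)\phi^*+\Big(1-\vartheta\Big(\frac{x_2-\tilde h}d\Big)\Big)\Big[\M z+(x_2-\tilde h)\,\partial_2\phi^*(x_1,\tilde h+d)\Big],
\end{equation}
where $\tilde h$, $d$ and $\M z$ are evaluated at $x_1$. For the index $-$, replace $d$ by $-d$.

By \eqref{eq:ends} and \eqref{eq:jet}, $|H-h|\le C\dist(\cdot,T)=o(d)$ and $|h-\tilde h|\le C_\eta\sqrt\eps\,d$ on $(s_1,s_2)$. Let $\rho(x)=\dist(x,\{p_1,p_2\})$. For large $n$, every $x\in R$ with $x_2\ge\tilde h+d$ is then the centre of a disc of radius $\rho(x)/C_\eta$ contained in $D$, where $\phi$ is biharmonic. Thus $\tilde\phi$ is smooth.

Formula \eqref{eq:tilde} is linear in $(\phi^*,z)$, and it returns $L$ when applied to $(L,L(\cdot,h))$ with $L$ affine. We subtract $L=L_j-m(s_j)/\lambda$ and use \eqref{eq:jet}, \eqref{eq:z} and interior estimates. This gives $|\nabla^l(\tilde\phi-L)|\le C_\eta|x-p_j|^{5/4-l}$ near $p_j$ for $l\le2$ and $x_2\ge\tilde h$. Consequently
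\begin{equation}\label{eq:dom}
|\nabla\tilde\phi|\le C_\eta,\qquad|\nabla^2\tilde\phi|\le C_\eta\,\rho^{-3/4}\quad\text{in }R\cap\{x_2\ge\tilde h\},\qquad|(\M k)'|\le C_\eta .
\end{equation}
As $n\to\infty$, $\tilde\phi$ and $\M k$ converge locally smoothly to functions $\bar\phi_\eta$ and $\bar k_\eta$. These are given by the same formulas, with $(\phi^*,z,\tilde h,k,s_j)$ replaced by $(\bar\phi,\bar\phi(\cdot,c),c,\bar k,\bar s_j)$.

We now take a tangential average. Fix $\chi_0\in C_c^\infty((-\frac12,\frac12);[0,1])$ with $\chi_0=1$ on $[-\frac14,\frac14]$. For $0\le\theta\le\frac12$ and $0<\varsigma<\frac18$ let
\begin{equation}\label{eq:T}
\T w=w+\theta\chi^2\big(w(\cdot+\varsigma e_1)+w(\cdot-\varsigma e_1)-2w\big),
\end{equation}
where $\chi=\chi_0(x_1)$ for functions of one variable and $\chi=\chi_0(x_1)\chi_0(x_2-c^i)$ for functions of two. This operator also preserves order and affine functions. Set
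\[
\hat h=\T\tilde h,\qquad\hat\phi=\T\tilde\phi+\chi_0(x_2-c)\big[\T\M z(x_1)-(\T\tilde\phi)(x_1,\hat h(x_1))\big].
\]
The bracket vanishes for $|x_1|\ge\frac12$, and it tends to $0$ in $C^2$ by \eqref{eq:z}. We have $\hat h^-\le\hat h^+$, inactive heights being left infinite. By \eqref{eq:normal}, $a(\hat h-\ell)+\lambda\T\M z=0$. Hence
\[
\hat\psi^i=a^i(x_2-\ell^i)+\lambda\hat\phi^i\quad\text{vanishes on the graph of }\hat h^i .
\]

Outside $R$ let $(E',u')=(E,u^*)$. Inside $R$ let $E'=\{\hat h^-<x_2<\hat h^+\}$, and let $u'$ equal $\nabla^\perp\hat\psi^+$ above $\hat h^+$, $\nabla^\perp\hat\psi^-$ below $\hat h^-$, and $0$ in $E'$. The inner and outer definitions agree near every point of $\partial R$ other than the $p_j^i$. By \eqref{eq:dom}, $u'$ is of class $H^1$ above $\hat h^+$ and below $\hat h^-$ in $R$. So $(E',u')$ is admissible.

\vskip10pt\noindent{\bf Step 6: Comparison of the energies.}
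Let $\sigma'$ and $v'$ be the measure and the traces associated with $(E',u')$. By minimality, \eqref{eq:bypass} and the Lipschitz continuity of $f$,
\[
\frac1r\int_R|e(u)|^2+\int_R(1+|v|^2)\,d\sigma\le\frac1r\int_R|e(u')|^2+\int_R(1+|v'|^2)\,d\sigma'+o(\eps)+Cr .
\]
Apply \eqref{eq:chain} with $g_P$ to both configurations, using a test function which equals $1$ on $Q$ and is supported in $B_{100}$. The surface terms outside $R$ are the same, so
\[
\Big|\int_R\nabla g_P(v)\cdot\nu\,d\sigma-\int_R\nabla g_P(v')\cdot\nu\,d\sigma'\Big|\le C\int_{B_{100}}\big(|e(u)|+|e(u')|\big)\,dx+C|q|=O(\lambda)=o(\eps).
\]
By Lemma \ref{lem:calib} we obtain
\begin{equation}\label{eq:comp}
\mathcal E_n:=\frac1{\lambda^2}\int_R|e(u)|^2+\frac1\eps\int_R\widetilde\Theta_P\,d\sigma\le\frac1{\lambda^2}\int_R|e(u')|^2+\frac1\eps\int_R\widetilde\Theta_P\,d\sigma'+o(1).
\end{equation}

Let $R^i$ be the part of the limit rectangle where $i(x_2-c^i)>0$. For $X=(\bar\phi^i,\bar k^i)_{i\text{ active}}$ set
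\[
\Q(X)=\sum_{i\text{ active}}\Big(\int_{R^i}|e(\nabla^\perp\bar\phi^i)|^2\,dx+\frac{1+|U_0^i|^2}2\int_{\bar s_1}^{\bar s_2}|(\bar k^i)'|^2\,dt\Big),
\]
and let $X_\eta=(\bar\phi^i_\eta,\bar k^i_\eta)_i$. On the graph of $\hat h^i$ we have $|v'-U^i|=O(\lambda)=o(\eps)$. By \eqref{eq:deficit}, and since \eqref{eq:dom} gives equi-integrability, the right hand side of \eqref{eq:comp} tends to $\Q(\T X_\eta)$.

Next, $X_\eta\to X$ in $H^2\times H^1$ as $\eta\to0$. For $\bar k_\eta$ this follows from the formula $\bar k_\eta'(t)=\int\bar k'(t+d\xi)(1+d'\xi)\varrho(\xi)\,d\xi$. The function $\bar\phi_\eta$ equals $\bar\phi$ for $x_2\ge c+2d$. For $c<x_2<c+2d(t)$, let $A_t=(t-2d(t),t+2d(t))\times(c,c+4d(t))$. Since $\bar\phi$ is biharmonic in $R^+$ and \eqref{eq:tilde} reproduces affine functions,
\[
|\nabla^2\bar\phi_\eta(t,x_2)|\le\frac C{d(t)^2}\inf_{L\text{ affine}}\|\bar\phi-L\|_{L^\infty(A_t)}\le\frac C{d(t)}\|\nabla^2\bar\phi\|_{L^2(A_t)} .
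\]
By Fubini's theorem, the integral of $|\nabla^2\bar\phi_\eta|^2$ over this layer is at most $C\int_{R^+\cap\{x_2<c+C\eta\}}|\nabla^2\bar\phi|^2$, which tends to zero. We conclude that
\begin{equation}\label{eq:upper}
\limsup_n\mathcal E_n\le\Q(\T X)\qquad\text{for all }\theta,\varsigma\text{ as in \eqref{eq:T}}.
\end{equation}

For the lower bound, let $T^i=\{t\in T:|(k^i)'(t)|\le\eps^{-1/4}\}$, whose complement in $[-2,2]$ has measure $o(1)$. We call {\it good} the sides of $D^i$ over $T^i$. By \eqref{eq:korn}, the integral of $|v-U^i|^2$ over these sides is at most $C\lambda^2$. So \eqref{eq:deficit} shows that their contribution to $\mathcal E_n$ is
\[
\frac{1+|U_0^i|^2}2\int_{T^i\cap(s_1,s_2)}|(k^i)'|^2\,dt+o(1).
\]
Moreover $1_{T^i}(k^i)'\rightharpoonup(\bar k^i)'$ in $L^2$, and $\phi^i\to\bar\phi^i$ locally smoothly in $R^i$. Hence $\liminf_n\mathcal E_n\ge\Q(X)$, and
\begin{equation}\label{eq:ineq}
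\Q(X)\le\Q(\T X)\qquad\text{for all }\theta,\varsigma\text{ as in \eqref{eq:T}}.
\end{equation}
Taking $\theta=0$ in \eqref{eq:upper}, we see that no energy is lost in the limit. More precisely:
\begin{itemize}
\item[(i)] $\lambda^{-1}1_R\,e(u)\to\sum_i1_{R^i}\,e(\nabla^\perp\bar\phi^i)$ strongly in $L^2$;
\item[(ii)] $1_{T^i}(k^i)'\to(\bar k^i)'$ strongly in $L^2(-1,1)$;
\item[(iii)] the integral of $\Theta_P$ over the sides in $R$ which are not good is $o(\eps)$.
\end{itemize}
By the convergence of $\sigma_n$ in Lemma \ref{lem:layer}, the sides in (iii) also have total length $o(1)$.

\vskip10pt\noindent{\bf Step 7: Conclusion.}
Fix $\gamma'\in(\gamma,1)$ and let $x^i=(0,c^i)$. We apply Lemma \ref{lem:linear} below and the Sobolev embedding. Within distance $\frac14$ of $x^i$, the norms of $\nabla^2\bar\phi$ in $L^{4/(1-\gamma')}$, of $\nabla\bar\phi$ in $C^{0,(1+\gamma')/2}$ (on the side of $R^i$) and of $\bar k'$ in $C^{0,1/2}$ are bounded by $C$.

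We define $P'$ by leaving an inactive index unchanged and by setting, for an active one,
\[
a'=a+\lambda\,\partial_2\bar\phi(x^i),\qquad b'=\frac{h(\tau)-h(0)}\tau .
\]
Since $a(b'-b)=-\lambda(z(\tau)-z(0))/\tau$, we deduce from \eqref{eq:z} that
\[
\lim_n\frac{b'-b}{\sqrt\eps}=\bar k'(0)+O(\tau^{1/2}),\qquad\lim_n\frac{U'-U}\lambda=\nabla^\perp\bar\phi(x^i)+O\big(\tau^{(1+\gamma')/2}\big).
\]
In particular $|P'-P|\le C_*\sqrt\eps$ for large $n$, with $C_*$ independent of $\tau$ and of the sequence.

We estimate the limit of $\eps^{-1}\Ex(y,\tau r,P')$ term by term. Only the indices with $|c^i|\le100\tau$ contribute.
\begin{itemize}
\item By (i), the term with $e(u)$ gives at most $C\tau^{-1}\sum_i\int_{R^i\cap B_{100\tau}}|\nabla^2\bar\phi^i|^2\le C\tau^{\gamma'}$.
\item By (ii), the good sides give at most $C\tau$.
\item The other sides give $0$, by (iii) and because $\Theta_{P'}\le2\Theta_P+C\eps$.
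\item In the last term of the excess, the domain of integration stays in a compact subset of $\bigcup_iR^i$. This term gives at most $C\tau^{-3}\tau^2\tau^{1+\gamma'}$.
\end{itemize}
Altogether $\limsup_n\eps^{-1}\Ex(y,\tau r,P')\le C\tau^{\gamma'}$. If $\tau$ is chosen so small that $C\tau^{\gamma'}<\tau^\gamma$ and $\tau^{1-\gamma}\le\frac14$, this is a contradiction.
\end{proof}

It remains to prove the estimate used in Step 7. The argument is the classical method of difference quotients for variational inequalities.

\begin{lemma}\label{lem:linear}
Let $X=(\bar\phi^i,\bar k^i)_i$, with $\bar\phi^i\in H^2(R^i)$ biharmonic and $\bar k^i\in H^1(\bar s_1,\bar s_2)$, and denote by $\|X\|$ the corresponding norm. If \eqref{eq:ineq} holds, then
\[
\|\bar\phi^i\|_{H^3(R^i\cap B_{1/4}(x^i))}+\|\bar k^i\|_{H^2(-1/4,1/4)}\le C\|X\| .
\]
\end{lemma}

\begin{proof}
Assume $\|X\|=1$. Let $\mathcal B$ be the bilinear form of $\Q$, let $\delta_\pm$ be the forward and backward difference quotients of step $\varsigma$ in $x_1$, and let $Y=\delta_+X$. Letting $\theta\to0$ in \eqref{eq:ineq} gives $\mathcal B(X,\chi^2\delta_-Y)\ge0$. We have
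\[
\chi^2\delta_-Y=\delta_-(\chi^2Y)-\big[(\delta_+\chi)(2\chi+\varsigma\,\delta_+\chi)Y\big](\cdot-\varsigma e_1),
\]
and the last term has norm at most $C(1+\|\chi Y\|)$. Hence $\mathcal B(Y,\chi^2Y)\le C(1+\|\chi Y\|)$.

For the second order operator $\mathsf A=e(\nabla^\perp\cdot)$,
\[
|\mathsf A(\chi Y)|^2-\mathsf AY:\mathsf A(\chi^2Y)=\big|[\mathsf A,\chi]Y\big|^2-\mathsf AY:\big[[\mathsf A,\chi],\chi\big]Y .
\]
The two commutators have orders one and zero. Moving the difference quotient from $\mathsf AY$ to the other factor, we see that the integral of the right hand side is bounded by $C$. For the one-dimensional components, the corresponding difference is $|\chi'Y|^2$. Thus $\Q(\chi Y)\le C(1+\|\chi Y\|)$, and Korn's inequality gives $\|\chi Y\|\le C$.

Letting $\varsigma\to0$, we bound $\bar k''$ and $\partial_1\nabla^2\bar\phi$ in $L^2$ where $\chi=1$. Since $\Delta^2\bar\phi=0$, the function $\partial_2^3\bar\phi$ and both its first derivatives are bounded in $H^{-1}$ of the half-disc. By the Lions--Ne\v cas lemma, $\partial_2^3\bar\phi$ is bounded in $L^2$.
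\end{proof}

\section{Partial regularity: proof of Theorem \ref{main1}}\label{sec:proof1}

The set of regular points is relatively open in $K$, and $\Ha^1(K\setminus J)=0$. So it suffices to show that the origin fixed after Lemma \ref{lem:generic} is regular.

\vskip10pt\noindent{\bf Step 1: The hypotheses propagate.}
We may assume that $\eps_*\le\delta\tau$. Suppose that Proposition \ref{prop:decay} applies to $(y,r,\eps,P)$. By \eqref{eq:delta}, $B_\rho(y)$ is layered for $\tau r\le\rho\le r$. In the two-sided case we also have
\[
\int_{\tau r}^{r_*}\|e(u)\|_{L^2(B_\rho(y))}\frac{d\rho}{\rho^2}\le\frac2\tau\sqrt{\frac\eps r}\le\frac1\tau\sqrt{\frac{\tau^\gamma\eps}{\tau r}} .
\]
Thus \eqref{eq:H1} and \eqref{eq:H2} hold for $(y,\tau r,\tau^\gamma\eps,P')$, provided that $|P'-P_0|\le\eps_*$. To ensure this last condition in all the iterations below, we fix $\eps_0\le\eps_*/2$ with $C_*\sqrt{2\eps_0}\sum_{j\ge0}\tau^{j\gamma/2}\le\eps_*$.

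\vskip10pt\noindent{\bf Step 2: Decay at the origin.}
Since $\|e(u)\|_{L^2(B_\rho)}=o(\sqrt\rho)$, the integral in \eqref{eq:H2} at $y=0$ is $o(r^{-1/2})$. By Lemma \ref{lem:generic} and \eqref{eq:rstar}, the proposition applies to $(0,r_0,\eps_0,P_0)$ for small $r_0$. In the two-sided case, the first alternative in \eqref{eq:H3} holds at $y=0$ for all $r\le r_0$. Setting $r_j=\tau^jr_0$ and $\eps_j=\tau^{j\gamma}\eps_0$, we obtain profiles $P_j$ with $\Ex(0,r_j,P_j)\le\eps_j$ for all $j$.

\vskip10pt\noindent{\bf Step 3: Decay near the origin.}
Since $3\gamma>1$, there is $j_0$ such that $(2\eps_j)^3\le\eps_*r_j$ for all $j\ge j_0$. The excess and the integral in \eqref{eq:H2} are upper semicontinuous in $y$. Hence, for all $y\in K$ close to the origin, the proposition applies to $(y,r_{j_0},2\eps_{j_0},P_{j_0})$. From this scale on, the second alternative in \eqref{eq:H3} holds. We obtain profiles $P_j(y)$ with
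\begin{equation}\label{eq:final}
\Ex(y,r_j,P_j(y))\le Cr_j^\gamma\qquad\text{for all }j\ge j_0,
\end{equation}
and all the discs $B_\rho(y)$ with $\rho\le r_*$ are layered.

\vskip10pt\noindent{\bf Step 4: The graphs.}
By Lemma \ref{lem:generic}, at a small enough scale the rectangle of Lemma \ref{lem:cones} is layered at the heights $c^+=0$ and $c^-\in\{0,-\infty\}$. By Step 3, that lemma now applies to {\it every} abscissa $s$. Thus, near the origin, $K$ is the union of the $1$-Lipschitz graphs of $h^i$, $i\in\mathcal S$. The set $E$ lies between them, and the fluid adjacent to the graph of $h^i$ has type $i$.

On the corresponding sides we have $\Theta_P\ge C^{-1}|\nu-N^i|^2$. So \eqref{eq:final} gives
\[
\min_{b\in\R}\int_{s-r}^{s+r}|(h^i)'-b|^2\,dt\le Cr^{1+\gamma}
\]
for all small $s$ and $r$, and $h^i\in C^{1,\alpha}$ by Campanato's theorem. In the two-sided case $h^\pm(0)=0$, because $E$ has density zero at the origin.

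Finally, by Korn's inequality and \eqref{eq:final}, the integral of $|\nabla u|^2$ over $\{|x_1-s|<r,\ h^+(x_1)<x_2<h^+(s)+4r\}$ is at most $Cr^{1+\gamma}$. The same holds below $h^-$. Interior estimates give $|\nabla u|\le C\dist(\cdot,K)^{\alpha-1/2}$, and the origin is regular.\qed

\section{Analyticity: proof of Theorem \ref{main2}}\label{sec:proof2}

Near a regular point which is not a splitting point, $K$ is the graph $\Gamma$ of a single function $h\in C^{1,\alpha}$, with fluid on one or both sides. We call a fluid side {\it moving} if the trace of $u$ does not vanish at the point, and {\it resting} if it vanishes on a neighbourhood of the point in $\Gamma$.

We prove analyticity whenever each fluid side is moving or resting. Such points form a relatively open set. This set is dense, since regular points are dense in $K$ and the boundary of a closed subset of an arc is nowhere dense.

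\vskip10pt\noindent{\bf Step 1: The Euler--Lagrange equation.}
Normalize the stream function by $\psi=0$ on $\Gamma$. Since $\alpha>\frac14$, on each side $\psi\in W^{2,p}$ for some $p>4$.

On a moving side $\partial_2\psi\neq0$. We take $(x_1,z)=(x_1,|\psi|)$ as coordinates in a half-disc and write $x_2=Y^i(x_1,z)$. Then $Y^i\in W^{2,p}$ and $Y^i(\cdot,0)=h$. We have
\[
\nabla^2\psi=\pm(\partial_zY)^{-1}N^T\,\nabla^2Y\,N,\qquad N=\frac{\partial(x_1,z)}{\partial(x_1,x_2)},
\]
and $N$ depends only on $\nabla Y$. So the viscous energy becomes $\frac12\int A(\nabla Y)\nabla^2Y:\nabla^2Y$, with $A$ analytic. With frozen coefficients, this is a positive multiple of $\int|e(\nabla^\perp\cdot)|^2$ written in linear coordinates. By Korn's inequality it is coercive on the $H^2$ functions which vanish near the curved boundary of the half-disc. The surface energy becomes the integral over $\{z=0\}$ of an analytic function of the $\nabla Y^i$.

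We perturb each $Y^i$ into $Y^i+t\varphi^i$, where the $\varphi^i$ are smooth, have small support and have a common trace $\varphi_0$ on $\{z=0\}$. On a resting side we transport $\psi$ by a smooth diffeomorphism which equals $x+t\varphi_0(x_1)e_2$ near $\Gamma$. On such a side $u$ satisfies the no-slip condition, so $\nabla u$ and the pressure are H\"older continuous up to $\Gamma$ by \cite{GM}. By Hadamard's formula, the first variation of its viscous energy is $\int b\,\varphi_0\,dx_1$, with $b=\pm|e(u)|^2$ on $\Gamma$. If there is no resting side, we set $b=0$.

Since $f$ is Lipschitz, the total first variation of $\J_0$ is bounded by $C|\int\varphi_0|$. Hence, for a constant $\lambda_0$,
\begin{equation}\label{eq:EL}
\sum_i\int\big(A(\nabla Y^i)\nabla^2Y^i:\nabla^2\varphi^i+B^i\cdot\nabla\varphi^i\big)+\int_{\{z=0\}}\Big(\sum_iG^i\cdot\nabla\varphi^i+(\lambda_0+b)\varphi_0\Big)=0 .
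\end{equation}
Here the sums run over the moving sides, $B^i$ is quadratic in $\nabla^2Y^i$ with coefficients analytic in $\nabla Y^i$, and $G^i$ is analytic in $\nabla Y^i$. If no side is moving, we get instead $(h'/\sqrt{1+h'^2})'=\lambda_0+b$.

\vskip10pt\noindent{\bf Step 2: The curve is of class $C^2$.}
This is clear if no side is moving. Otherwise, all the lower order terms in \eqref{eq:EL} can be written as $\int\mathbf F^i:\nabla^2\varphi^i$ with $\mathbf F^i$ H\"older continuous. For $B^i\in L^{p/2}$, where $p/2>2$, solve $\Delta w=B^i$ after an even reflection and take $-\nabla w$. For the boundary terms, replace $\lambda_0+b$ by its primitive, integrating by parts, and use
\[
\int_{\{z=0\}}g(x_1)\,\partial_l\varphi\,dx_1=-\int g(x_1)\,\partial_z\partial_l\varphi\,dx_1dz .
\]
The coefficients $A(\nabla Y^i)$ are H\"older continuous. The Schauder estimates for coercive variational problems (see \cite{ADN} and \cite[Chapter 6]{Mo}) give $Y^i\in C^{2,\alpha'}$ up to $\{z=0\}$, for some $\alpha'>0$.

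\vskip10pt\noindent{\bf Step 3: The Navier condition.}
Since $h\in C^2$, we can add $t\,\zeta(x)(x_2-h(x_1))$ to $\psi$ on one fluid side, for any test function $\zeta$. The first variation gives $(e(u)\nu)_{\rm tan}=u$ on that side. On a resting side, this condition together with $u=0$ and $\dive u=0$ implies $e(u)=0$ on $\Gamma$. Therefore $b=0$. In particular, if no side is moving, $\Gamma$ is an arc of a circle or a segment.

\vskip10pt\noindent{\bf Step 4: Conclusion.}
Suppose that $Y^i\in C^{l,\alpha'}$ for some $l\ge2$. We differentiate \eqref{eq:EL} $l-1$ times in $x_1$, using a difference quotient for the last derivative and leaving one derivative on $\varphi^i$ in the term with $B^i$. As in Step 2 we obtain $\partial_1^{l-1}Y^i\in C^{2,\alpha'}$. So $h\in C^{l+1,\alpha'}$, and the traces of $u$ are of class $C^{l,\alpha'}$. Regularity for the Dirichlet problem of the Stokes system gives $u\in C^{l,\alpha'}$, that is $Y^i\in C^{l+1,\alpha'}$.

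Thus the $Y^i$ are smooth solutions of analytic fourth order elliptic equations with analytic boundary conditions. These are the natural boundary conditions of a coercive form, together with the equality of the traces, so they satisfy the complementing condition. By Morrey's theorem \cite[Section 6.7]{Mo}, the $Y^i$ are analytic up to $\{z=0\}$. Hence $\Gamma$ is analytic, and so is $u$ on the moving sides. On a resting side, $u$ solves a homogeneous Dirichlet problem on an analytic curve, and it is analytic as well.\qed

\section{Obstacles with prescribed volume: proof of Theorem \ref{main3}}\label{sec:proof3}

It suffices to prove that, for large $\Lambda$, every minimizer of $\J_0+\Lambda\big||E|-m_0\big|$ satisfies $|E|=m_0$. Assume that there are minimizers $(E,u)=(E_\Lambda,u_\Lambda)$ with $|E|\neq m_0$ along a sequence $\Lambda\to\infty$. Constants will not depend on $\Lambda$.

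Comparison with a fixed configuration of volume $m_0$ and finite energy (see \cite[Remark 4.6]{BCGN}) gives $\J_0(E,u)\le C$ and $|E|\to m_0$. In particular $\|u\|_{L^4}\le C$. Up to a subsequence, $1_E$ converges in $L^1$ to the characteristic function of a set of volume $m_0$. Since $\Om$ is connected, there is a fixed $X_0\in C_c^\infty(\Om;\R^2)$ with $\int_E\dive X_0\to1$.

Let $d_0=\frac14\dist(\operatorname{spt}X_0,\partial\Om)$, let $\Om_1$ be the $2d_0$-neighbourhood of $\operatorname{spt}X_0$, and write $d_K=\dist(\cdot,K)$. Let $w_0=\theta_0/\Lambda$. By \eqref{eq:density}, for $w\le w_0$ the part of $K$ within distance $d_0$ of $\Om_1$ is covered by $C/w$ discs of radius $w$. Hence
\begin{equation}\label{eq:mink}
|\Om_1\cap\{d_K<2w\}|\le Cw,\qquad\int_{\Om_1\cap\{d_K>w\}}d_K^{-4}\,dx\le Cw^{-3}.
\end{equation}

\vskip10pt\noindent{\bf Step 1: A vector field which is conformal on $K$.}
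Identify $\R^2$ with $\mathbb C$. We claim that there is $X\in W^{2,4}$, supported in $\overline\Om_1$, such that
\begin{equation}\label{eq:X}
\int_E\dive X\ge\frac12,\qquad\|\nabla X\|_{L^\infty}+\|\nabla^2X\|_{L^4}+\|\bar\partial X/d_K\|_{L^4}\le C\Lambda^{3/4}.
\end{equation}

Let $\mathcal C_j$ be the convolution with the Cauchy kernel $1/(\pi z)$, smoothly truncated so as to be supported in $B_{2^{-j}d_0}$. Then $\bar\partial\,\mathcal C_j=\mathrm{Id}-\mathcal R_j$, where the kernel of $\mathcal R_j$ has $C^1$ norm at most $C8^j$. Let $w_j=8^{-j}w_0$. Let $\chi_j$ be a cut-off function equal to $1$ on $\{d_K\le w_j\}$ and to $0$ on $\{d_K\ge2w_j\}$, with $|\nabla\chi_j|\le C/w_j$. Define
\[
g_0=\bar\partial X_0,\qquad g_{j+1}=\mathcal R_j(\chi_jg_j),\qquad X=X_0-\sum_{j\ge0}\mathcal C_j(\chi_jg_j).
\]
All these functions are supported in $\overline\Om_1$. By \eqref{eq:mink}, $\|g_{j+1}\|_{C^1}\le Cw_0\|g_j\|_{L^\infty}$, and so $\|g_j\|_{C^1}\le C(Cw_0)^j$.

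The $j$-th term of the series has $\bar\partial$-derivative $\chi_jg_j-g_{j+1}$. This function has norm at most $C(Cw_0)^jw_j^{-3/4}$ in $W^{1,4}$, and at most $C(Cw_0)^jw_0^{1/2}$ in $L^2$. By the Calder\'on--Zygmund inequality, for large $\Lambda$ the series converges in $W^{2,4}$, with
\[
\|X\|_{W^{2,4}}\le Cw_0^{-3/4},\qquad\|\nabla(X-X_0)\|_{L^2}\le Cw_0^{1/2}.
\]
Finally $\bar\partial X=\sum_j(1-\chi_j)g_j$, so the last bound in \eqref{eq:X} follows from \eqref{eq:mink}.

\vskip10pt\noindent{\bf Step 2: The deformation.}
For small $t$, the map $\Phi_t=\mathrm{Id}+tX$ is a $C^1$ diffeomorphism. Let $E_t=\Phi_t(E)$ and define $u_t$ by the Piola transform
\[
u_t\circ\Phi_t=\frac{\nabla\Phi_t\,u}{\det\nabla\Phi_t}.
\]
This field is divergence free, and its traces are tangent to $\Phi_t(K)$. The matrix $\nabla\Phi_t$ differs from a conformal matrix by $O(|t||\bar\partial X|)$, and conjugation by a conformal matrix preserves the norm of the symmetric part. Therefore, outside $K$,
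\[
|e(u_t)|\circ\Phi_t\le\big(1+C|t|\,\|\nabla X\|_{L^\infty}\big)|e(u)|+C|t|\big(|\bar\partial X||\nabla u|+|\nabla^2X||u|\big).
\]
Since $u$ is biharmonic outside $K$, in $\Om_1$ the quantity $|\nabla u|$ is bounded by $C(1+1/d_K)$ times the maximal function of $u1_\Om$. By \eqref{eq:X} and the $L^4$ bound on $u$, the last bracket has $L^2$ norm at most $C\Lambda^{3/4}$.

Applying Lemma \ref{lem:chain} to truncations of $g(w)=\frac12(w\cdot\xi)^2$, we see that $u_t\in SBD$. So $(E_t,u_t)$ is admissible. The surface terms change by at most $C|t|\,\|\nabla X\|_{L^\infty}$. Hence, as $t\to0$,
\[
\J_0(E_t,u_t)\le\J_0(E,u)+C\Lambda^{3/4}|t|+o(t),\qquad|E_t|=|E|+t\int_E\dive X+o(t).
\]
We choose the sign of $t$ so that the volume moves towards $m_0$. Minimality then gives $\Lambda/2\le C\Lambda^{3/4}$, which is false for large $\Lambda$.\qed

\end{document}
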